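# The general finite solution for the soft supersymmetry breaking parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the standard soft supersymmetry breaking terms whose $\beta$-functions vanish to all orders in an arbitrary finite $N=1$ gauge theory, with no reality or diagonality assumptions. The gaugino masses and trilinear couplings obey one linear and one quadratic set of conditions, and the scalar masses are then fixed up to a flavour generator. It follows that every finite theory admits finite soft terms with non-zero gaugino masses. For a simple gauge group, every one-loop finite set of soft terms extends to all orders, provided the corrections to the Yukawa couplings preserve their leading-order symmetry. For product groups there are further solutions which are not one-loop finite.

## 1. Introduction

All-orders relations among the soft breaking parameters continue to attract attention, both in anomaly mediation [1] and in finite unified models [2]. Jack and Jones [3] proved that the anomaly mediated relations are renormalisation group (RG) invariant in a general multi-coupling theory. These relations give zero when the unbroken theory is finite, and for that case they described a second solution, following Refs. [4–6]. Given a finite trajectory $Y(g)$, the $\phi^3$ coupling is $h=-Mg\,dY/dg$, and the scalar masses obey one linear relation for each Yukawa coupling.

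The second solution, which is still the one in use [2], is much less general than the first. It assumes diagonal anomalous dimensions and scalar masses. It needs certain differential operators to act as total derivatives along the trajectory, a property which could not be established for general couplings in Ref. [3] and is explicitly left open in Ref. [6]. The mass relations are only sufficient, and may be overdetermined. Nor does it tell us which other solutions of the one-loop finiteness conditions [7] survive in higher orders.

In this paper we shall give necessary and sufficient conditions for finite soft terms in any finite theory. We build on two earlier ideas. The first is that at a fixed point one matrix governs the running of both the dimension-one and the dimension-two soft terms, and that masses proportional to a symmetry generator do not run [8]. The second is the result of Green, Komargodski, Seiberg, Tachikawa and Wecht [9], extending Ref. [10], that the obstruction to exact marginality of a supersymmetric coupling is a $D$-term for the flavour group. We shall show that the same $D$-term is the only obstruction to cancelling the divergences in the scalar masses.

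The gauge group is $G=\prod_I G_I$, with each $G_I$ simple and of dimension $r_I$, and there are no singlet fields. The superpotential and soft terms are

$$W=\tfrac16Y^{ijk}\Phi_i\Phi_j\Phi_k+\tfrac12\mu^{ij}\Phi_i\Phi_j,$$

$$L_{\rm SB}=(m^2)^j{}_i\phi^i\phi_j+\Big(\tfrac16h^{ijk}\phi_i\phi_j\phi_k+\tfrac12b^{ij}\phi_i\phi_j+\tfrac12\sum_IM_I\lambda_I\lambda_I+{\rm h.c.}\Big).\tag{1.1}$$

Conjugation raises and lowers indices. For a matrix $u$ we write $(u\cdot Y)^{ijk}=u^i{}_lY^{ljk}+u^j{}_lY^{ilk}+u^k{}_lY^{ijl}$, and similarly $u\cdot\mu$. We also set $(hY^\dagger)^i{}_j=h^{ikl}Y_{jkl}$, $\langle Y,h\rangle=Y_{ijk}h^{ijk}$, $\|h\|^2=\langle h,h\rangle$ and $\epsilon=1/16\pi^2$. Let $C_I$ and $C(G_I)$ be the matter and adjoint Casimirs. The anomalous dimension matrix is

$$\gamma=\epsilon P+O(\epsilon^2),\qquad P=\tfrac12YY^\dagger-2\sum_Ig_I^2C_I,\tag{1.2}$$

and we have $\beta_Y=\gamma\cdot Y$ and [11]

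$$\beta_{g_I}=\frac{\epsilon g_I^3}{D_I}\Big(Q_I-\frac2{r_I}{\rm tr}[\gamma C_I]\Big),\qquad D_I=1-2\epsilon g_I^2C(G_I),\tag{1.3}$$

where $Q_I=r_I^{-1}{\rm tr}\,C_I-3C(G_I)$. The exact soft $\beta$-functions are [5,12,13]

$$\begin{aligned}
\beta_{M_I}&=2{\cal O}(\beta_{g_I}/g_I),\qquad
\beta_h=\gamma\cdot h-2({\cal O}\gamma)\cdot Y,\qquad
\beta_b=\gamma\cdot b-2({\cal O}\gamma)\cdot\mu,\\
\beta_{m^2}&=\Big[2{\cal O}{\cal O}^*+\sum_I\Big(2|M_I|^2g_I^2\frac{\partial}{\partial g_I^2}+X_I\frac\partial{\partial g_I}\Big)+(m^2\!\cdot Y)\frac\partial{\partial Y}+(m^2\!\cdot Y)^*\frac\partial{\partial Y^*}\Big]\gamma,
\end{aligned}\tag{1.4}$$

where

$${\cal O}=\sum_IM_Ig_I^2\frac\partial{\partial g_I^2}-h\frac\partial{\partial Y},\qquad X_I=-\frac{2\epsilon g_I^3S_I}{D_I},\qquad S_I=\frac{{\rm tr}[m^2C_I]}{r_I}-|M_I|^2C(G_I).\tag{1.5}$$

These expressions refer to the NSVZ scheme, which is reached from ${\rm DRED}'$ by redefinitions of $g$ and $M$ of relative order $\epsilon^2$ [13,14].

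We treat $\epsilon$ as a formal loop-counting parameter. A *finite theory* is one with $Q_I=0$ and with couplings $g_I(\epsilon)$, $Y(\epsilon)$ given by power series such that $g_I(0)\ne0$ and $\gamma=0$. For a trajectory $Y(g)$ we take $g$ independent of $\epsilon$. The soft parameters are also series in $\epsilon$, in which we allow finitely many negative powers, and they are called finite if all the $\beta$-functions in Eq. (1.4) vanish. A real series is positive if its leading coefficient is positive. Such series form an ordered field, so orthogonal decompositions work in the usual way.

Besides Eqs. (1.2)–(1.5) and the known two-loop form of $\gamma$, we use three standard properties of superconformal theories, which are stated in Appendix A.

## 2. The general finite solution

Let ${\cal F}$ be the space of Hermitian matrices commuting with the gauge generators; it contains $\gamma$ and $m^2$. The generators of the non-anomalous flavour symmetry form the subspace

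$${\cal H}=\{q\in{\cal F}:\ q\cdot Y=0,\ \ {\rm tr}[qC_I]=0\ \hbox{for all }I\}.\tag{2.1}$$

A subscript $\mathbb C$ will denote complexification. We collect the dimension-one parameters into a vector $v=(M_I,h)$ in a complex space ${\cal V}$, on which $q\in{\cal H}$ acts by $q\cdot v=(0,q\cdot h)$.

Evaluating all derivatives at the finite couplings, we define linear maps $A:{\cal V}\to{\cal F}_{\mathbb C}$ and $B:{\cal F}_{\mathbb C}\to{\cal V}$ by

$$Av={\cal O}\gamma,\qquad Bu=\Big(-\frac{2\epsilon g_I^2}{r_ID_I}{\rm tr}[uC_I],\ -u\cdot Y\Big),\tag{2.2}$$

and we set

$$L=2AB,\qquad\Sigma(v)=2\Big[{\cal O}{\cal O}^*+\sum_I\frac{|M_I|^2}{D_I}\,g_I^2\frac\partial{\partial g_I^2}\Big]\gamma.\tag{2.3}$$

We also need the Zamolodchikov metrics $\tau$ on ${\cal F}$ and $\chi$ on ${\cal V}$, which are the two-point coefficients of the operators multiplying $m^2$ and $v$ in Eq. (1.1). They are positive and ${\cal H}$-invariant. We normalise them so that the lowest-order term of each type is

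$$\tau(u,u')={\rm tr}[uu']+\dots,\qquad\chi(v,v')=\sum_Ir_IM_I^*M_I'+\frac\epsilon6\langle h,h'\rangle+\dots\tag{2.4}$$

Our main result is that *in any finite theory, the soft terms are finite to all orders if and only if*

$$Av=0,\tag{2.5a}$$

$$\chi(v,q\cdot v)=0\quad\hbox{for all }q\in{\cal H},\tag{2.5b}$$

$$m^2=-L^{-1}\Sigma(v)+q_0\quad\hbox{for some }q_0\in{\cal H},\tag{2.5c}$$

*with $b$ and $\mu$ arbitrary.* Here $L^{-1}$ is the inverse of $L$ on $L{\cal F}$. We shall see that this inverse exists, and that Eqs. (2.5a,b) place $\Sigma(v)$ in $L{\cal F}$.

To prove this, we first simplify Eq. (1.4). Since $\gamma$ is covariant under unitary changes of flavour basis, for any $u\in{\cal F}$ we have

$$(u\cdot Y)\frac{\partial\gamma}{\partial Y}-(u\cdot Y)^*\frac{\partial\gamma}{\partial Y^*}=[u,\gamma]=0.\tag{2.6}$$

Hence $L$ maps ${\cal F}$ into itself. Covariance also shows that $A$ and $B$ commute with the action of ${\cal H}$, which on matrices is by commutation. Now put $\gamma=Q_I=0$ after differentiating in Eq. (1.4), and split $X_I$ into its $m^2$ and $|M_I|^2$ parts. Using Eq. (2.6) we find

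$$\beta_v=2BAv,\qquad\beta_{m^2}=Lm^2+\Sigma(v),\qquad\beta_b=-2(Av)\cdot\mu.\tag{2.7}$$

We need three properties of these maps, whose proofs we defer to the Appendices:

(i) $L$ is self-adjoint with respect to $\tau$, and its kernel in ${\cal F}$ is ${\cal H}$.

(ii) If $Av=0$ and $q\in{\cal H}$, then $\tau(q,\Sigma(v))=2\chi(v,q\cdot v)$.

(iii) If $BAv=0$, then $Av=0$.

By (i), ${\cal F}$ is the $\tau$-orthogonal sum of ${\cal H}$ and $L{\cal F}$, and $L$ is invertible on the latter. Since ${\cal H}_{\mathbb C}\subset\ker B\subset\ker L$, we have $\ker B={\cal H}_{\mathbb C}$. The identity $2BA(Bu)=BLu$ then shows that $BA$ is invertible on $B{\cal F}_{\mathbb C}$, which contains its image. Therefore

$${\cal F}={\cal H}\oplus L{\cal F},\qquad{\cal V}={\cal N}\oplus B{\cal F}_{\mathbb C},\qquad{\cal N}\equiv\ker BA.\tag{2.8}$$

By (iii), $\beta_v=0$ is equivalent to Eq. (2.5a), which also gives $\beta_b=0$. The equation $\beta_{m^2}=0$ is soluble precisely when $\Sigma(v)$ is orthogonal to ${\cal H}$, and by (ii) this is Eq. (2.5b). Its general solution is Eq. (2.5c), which completes the proof.

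Eq. (2.5b) is the quadratic part of the $D$-term condition of Ref. [9]. If $Av=0$ but this condition fails, the ${\cal H}$-component of $m^2$ runs at a constant non-zero rate, whatever the value of $m^2$.

The solutions of Eq. (2.5a) form the space ${\cal N}$, of dimension $\dim{\cal V}-\dim{\cal F}+\dim{\cal H}$. When ${\cal H}=0$, each of them has a unique finite mass matrix. For example, the generic finite $SU(3)$ theory with nine flavours has ${\cal H}=0$, $\dim{\cal V}=169$ and $\dim{\cal F}=162$ [9], so its finite soft terms depend on exactly seven complex parameters.

We next show that *every finite theory has finite soft terms with all $M_I\neq0$.* Consider

$$w=\Big(1+\epsilon\frac{d\ln g_I^2}{d\epsilon},\ -Y-2\epsilon\frac{dY}{d\epsilon}\Big).\tag{2.9}$$

The $l$-loop term of $\gamma$ is homogeneous of degree $2l$ in the couplings, so $Aw+(Aw)^\dagger=2\epsilon\,d\gamma/d\epsilon=0$. Thus $Aw=i\Omega$ with $\Omega$ Hermitian. By (iii) and Eq. (2.8) the image of $A$ is $L{\cal F}_{\mathbb C}$, so $\Omega\in L{\cal F}$ and we may define

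$$n=w-2iBL^{-1}\Omega.\tag{2.10}$$

This satisfies $An=0$. Its gaugino components have real part $1+O(\epsilon)$, since those of $BL^{-1}\Omega$ are real.

To check Eq. (2.5b), take $q\in{\cal H}$ and differentiate the conditions in Eq. (2.1) with respect to $\epsilon$. This gives $q\cdot w=-2\epsilon B(dq/d\epsilon)$. Since also $q\cdot Bu=B[q,u]$, the vector $q\cdot n$ lies in both ${\cal N}$ and $B{\cal F}_{\mathbb C}$, and so vanishes. Hence for any constant $M_0$ we have the finite solution

$$v=M_0n,\qquad m^2=-|M_0|^2L^{-1}\Sigma(n)+q_0.\tag{2.11}$$

Let us compare this with Refs. [3,4,6]. On a trajectory $Y(g)$ we have $w=(1,-gY')$ and

$$2i\Omega=g\Big(Y'\frac{\partial\gamma}{\partial Y}-Y'^*\frac{\partial\gamma}{\partial Y^*}\Big).\tag{2.12}$$

The assumptions made in those papers imply $\Omega=0$, and Eq. (2.11) then reproduces $h=-MgY'$. They cannot hold for all trajectories: if $Y(g)$ is finite then so is $e^{i\epsilon g^2}Y(g)$, and this replacement shifts $\Omega$ by $4\epsilon^2g^4C(R)+O(\epsilon^3)$, where $C(R)$ is the matter Casimir. Whenever $\Omega\ne0$, the choice $v=M_0w$ gives $\beta_v=2iM_0B\Omega\neq0$. Eq. (2.10) supplies the necessary correction.

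## 3. The one-loop conditions

Although Eq. (2.5b) involves the exact metric $\chi$, its solutions can usually be read off at one loop. Let $Y_0=Y(0)$, and write $A=\epsilon A_0+\dots$, and similarly for $L$ and $\Sigma$. With the gauge couplings also evaluated at $\epsilon=0$, the one-loop finiteness conditions [7] are

$$A_0v\equiv-\tfrac12hY_0^\dagger-2\sum_IM_Ig_I^2C_I=0,\tag{3.1a}$$

$$L_0m^2+\Sigma_0(v)\equiv(m^2\!\cdot Y_0)Y_0^\dagger+hh^\dagger-8\sum_I|M_I|^2g_I^2C_I=0.\tag{3.1b}$$

Let ${\cal K}$ be the space of constant $q\in{\cal F}$ with $q\cdot Y_0=0$. We now suppose that the higher-order terms in $Y$ preserve this symmetry:

$$q\cdot Y=0\quad\hbox{for all }q\in{\cal K}.\tag{3.2}$$

This holds, for instance, if ${\cal K}$ consists of diagonal phase rotations and no new couplings appear at higher orders. Subtracting leading terms repeatedly, we see that ${\cal H}$ is then spanned by those $q\in{\cal K}$ with ${\rm tr}[qC_I]=0$. For simple $G$ the last condition follows from $P=0$ at $\epsilon=0$, so ${\cal H}$ is spanned by ${\cal K}$.

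We shall show that *if $G$ is simple and Eq. (3.2) holds, every solution of Eq. (3.1) is the leading term of a solution which is finite to all orders.* Conversely, the leading term of any finite power series solution obeys Eq. (3.1), by Eqs. (2.5a) and (2.7). The construction of $v$ below is valid for any $G$.

From Eq. (3.1) we have, for $u,u'\in{\cal F}$,

$${\rm tr}[uL_0u']=\tfrac13\langle u\cdot Y_0,u'\cdot Y_0\rangle,\qquad{\rm tr}[uA_0v]=-\tfrac16\langle u\cdot Y_0,h\rangle-2\sum_IM_Ig_I^2{\rm tr}[uC_I].\tag{3.3}$$

So $L_0$ is symmetric with kernel ${\cal K}$, and $A_0$ has rank $\dim{\cal F}-\dim{\cal H}$. This is also the rank of $A$.

Let ${\cal N}_0=\ker A_0$, and choose a constant ${\cal H}$-invariant complement ${\cal W}$ to it in ${\cal V}$. Since $A_0$ is injective on ${\cal W}$ and the ranks agree, $A{\cal W}=A{\cal V}$. Each $v\in{\cal N}_0$ therefore has a unique correction in ${\cal W}$ which brings it into ${\cal N}$, and this correction is $O(\epsilon)$. We obtain an isomorphism $\Pi=1+O(\epsilon)$ from ${\cal N}_0$ (with series coefficients) onto ${\cal N}$. By uniqueness it commutes with ${\cal H}$.

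Now split ${\cal N}_0$ into its ${\cal H}$-invariant vectors and the span ${\cal N}'$ of the vectors $q\cdot v$. All elements of ${\cal N}'$ and of $\Pi{\cal N}'$ have $M_I=0$. On ${\cal N}'$, Eq. (2.4) therefore gives

$$\chi(\Pi v,\Pi v')=\frac\epsilon6\langle h,(1+\epsilon K)h'\rangle,\tag{3.4}$$

where $K$ is a Hermitian power series commuting with ${\cal H}$. We replace $\Pi$ on ${\cal N}'$ by $\Pi(1+\epsilon K)^{-1/2}$. Invariant vectors do not contribute to Eq. (2.5b), so with the new $\Pi$ we have exactly

$$\chi(\Pi v,q\cdot\Pi v)=\frac\epsilon6\langle h,q\cdot h\rangle,\qquad v\in{\cal N}_0,\ q\in{\cal H}.\tag{3.5}$$

Thus a linear change of variables turns the exact conditions (2.5a,b) into Eq. (3.1a) together with $\langle h,q\cdot h\rangle=0$.

Let $(v_0,m_0^2)$ solve Eq. (3.1). Multiplying Eq. (3.1b) by $q\in{\cal H}$ and taking the trace gives $\langle h_0,q\cdot h_0\rangle=0$. So $v=\Pi v_0$ satisfies Eqs. (2.5a,b), and a finite $m^2$ exists. We choose $q_0$ so that ${\rm tr}[qm^2]=0$ for all $q\in{\cal H}$.

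Suppose that $m^2$ began with a term $\epsilon^{-k}u$, where $k\ge1$. Then $\beta_{m^2}=0$ would give $L_0u=0$, that is $u\in{\cal K}$. For simple $G$ this forces $u=0$. Hence $m^2$ is a power series, and its leading term solves Eq. (3.1b). This term differs from $m_0^2$ by an element of ${\cal K}$, which we absorb in $q_0$. This proves the claim.

Beyond one loop, the new solutions differ from the old in a simple way. Take $G$ simple and any finite soft terms given by power series; Eq. (3.2) is not needed here. Following Refs. [4,12,13], introduce commuting variables with $\eta^2=\bar\eta^2=0$ and put

$$\tilde g^2=g^2\big[1+M\eta+M^*\bar\eta+(2|M|^2+X/g)\eta\bar\eta\big],\qquad\tilde Y=Y-h\eta+\tfrac12(m^2\!\cdot Y)\eta\bar\eta.\tag{3.6}$$

At these couplings the anomalous dimension is $\gamma+(Av)\eta+(Av)^\dagger\bar\eta+\frac12\beta_{m^2}\eta\bar\eta=0$. For $Q=0$ the two-loop term of $\gamma$ is linear in $P$ [15], so $P(\tilde g,\tilde Y,\tilde Y^*)=O(\epsilon^2)$. In components, up to $O(\epsilon^2)$,

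$$\begin{gathered}YY^\dagger=4g^2C(R),\qquad hY^\dagger=-4g^2MC(R),\\ \tfrac12\big[(m^2\!\cdot Y)Y^\dagger+{\rm h.c.}\big]+hh^\dagger=8g^2\big(|M|^2-\epsilon g^2S\big)C(R).\end{gathered}\tag{3.7}$$

With ${\rm tr}\,C(R)=3rC(G)$, the first two relations give

$$\|Y\|^2=12g^2rC(G),\qquad\langle Y,m^2\!\cdot Y\rangle=\|Y\|^2\Big(|M|^2+\frac S{C(G)}\Big),\qquad\|h\|^2=\|h+MY\|^2+|M|^2\|Y\|^2.$$

The trace of the third relation then yields the sum rule

$$S=\frac{{\rm tr}[m^2C(R)]}r-|M|^2C(G)=-\frac{C(G)}{1+2\epsilon g^2C(G)}\,\frac{\|h+MY\|^2}{\|Y\|^2}+O(\epsilon^2).\tag{3.8}$$

In Ref. [16] the two-loop correction to the scalar mass relations for $h=-MY$ was found to be proportional to $S$, and was observed to vanish in both the $SU(5)$ models studied. Eq. (3.8) shows that it vanishes in every model. The equation also shows that a non-negative mass matrix requires $\|h+MY\|\le|M|\,\|Y\|$ at leading order.

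As an example, consider the $N=4$ theory with gauge group $SU(N)$, $N\ge3$, for which ${\cal H}=su(3)$. Besides the usual solution $h=-MY+\dots$, we may include a term $t^{ijk}d^{abc}$ in $h$, with $t$ symmetric in its flavour indices. This is a $\mathbf{10}$ of $SU(3)$, while ${\cal F}$ contains only a singlet and an octet, so Eq. (2.5a) holds. On an irreducible representation $\chi$ is a multiple of the standard form, so Eq. (2.5b) is, to all orders,

$$t^{ikl}t_{jkl}\propto\delta^i{}_j.\tag{3.9}$$

Thus ${\rm tr}(\phi_1^3+\phi_2^3+\phi_3^3)$ can be added with any coefficient, whereas ${\rm tr}\,\phi_1^3$ alone cannot. The traceless part of $m^2$ is arbitrary, and its trace is given through two loops by Eq. (3.8).

## 4. The product group case

For a product group, ${\cal K}$ may contain anomalous generators, and $m^2$ need not be a power series. We retain Eq. (3.2), and let $v=v_0+O(\epsilon)$ solve Eqs. (2.5a,b). For $u\in{\cal K}$, Eqs. (1.2) and (2.2) give

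$$Lu=8\epsilon^2\sum_I\frac{g_I^4}{r_I}{\rm tr}[uC_I]\,C_I+O(\epsilon^3).\tag{4.1}$$

Choose $q_0$ as in Section 3, and suppose that $m^2=\epsilon^{-k}u+\dots$ with $k\ge1$. As before, $u$ lies in ${\cal K}$ and is trace-orthogonal to ${\cal H}$. Multiply $\beta_{m^2}=0$ by $q\in{\cal K}$, take the trace, and collect the terms of order $\epsilon^{2-k}$. The subleading term in $m^2$ drops out by Eq. (3.3), leaving

$$8\sum_I\frac{g_I^4}{r_I}{\rm tr}[uC_I]\,{\rm tr}[qC_I]=-\delta_{k1}\,{\rm tr}[q\Sigma_0(v_0)]\qquad\hbox{for all }q\in{\cal K}.\tag{4.2}$$

If $k>1$, the choice $q=u$ shows that $u\in{\cal H}$, so $u=0$. Hence $m^2$ has at most a simple pole in $\epsilon$, with residue fixed by Eq. (4.2). The residue vanishes precisely when ${\rm tr}[q\Sigma_0(v_0)]=0$ on ${\cal K}$, which is the condition for Eq. (3.1b) to be soluble.

One-loop finite soft terms therefore again extend to all orders, after a possible shift of $m_0^2$ by an element of ${\cal K}$. However, *one-loop finiteness is no longer necessary*: a one-loop divergence along an anomalous generator can be cancelled by the $X$-term.

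This happens in the $SU(3)^3$ theory with three families, which is of interest for finite unification [17]. Let $\Phi_1^a,\Phi_2^a,\Phi_3^a$ be the bifundamentals, with $\Phi_I$ neutral under the $I$th factor. We take equal gauge couplings and the orbifold superpotential [18]

$$W=y\,\varepsilon_{abc}\,{\rm tr}(\Phi_1^a\Phi_2^b\Phi_3^c).\tag{4.3}$$

By symmetry $\gamma$ is a multiple of the identity, so $y$ can be chosen order by order to make the theory finite. The space ${\cal K}$ consists of the family $su(3)$ and the charges $(q_1,q_2,q_3)$ with $\sum q_I=0$. For the latter ${\rm tr}[qC_I]=-36q_I$, so ${\cal H}=su(3)$.

Now take $M_I=0$ and the trilinear term $\kappa\sum_a\det\phi_1^a$. This lies in a $\mathbf{10}$ of the family group, and $hh^\dagger$ equals $4|\kappa|^2$ on $\Phi_1$ and zero elsewhere. So Eqs. (2.5a,b) hold, just as in the $N=4$ example. But ${\rm tr}[q\Sigma_0]=108|\kappa|^2q_1$, and Eq. (3.1b) has no solution. Eq. (4.2) becomes $1296g^4\sum u_Iq_I=-108|\kappa|^2q_1$, and the masses which make the theory finite to all orders are

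$$(m_1^2,m_2^2,m_3^2)=\frac{|\kappa|^2}{36\,\epsilon g^4}\,(-2,1,1)+O(\epsilon^0).\tag{4.4}$$

They are enhanced by an inverse loop factor. Since $m^2$ enters the $\beta$-functions linearly, the loop expansion remains well defined.

Our conclusions are perturbative, and concern the standard soft terms of Eq. (1.1). We have reduced the problem to one loop only when Eq. (3.2) holds; otherwise Eqs. (2.5) and (2.11) still apply, but must be evaluated with the full Yukawa couplings.

Appendix A contains the proofs of properties (i) and (ii), and Appendix B that of (iii).

## Appendix A

We may set $\mu=b=0$, since these do not enter the other $\beta$-functions. A theory with $\beta_g=\beta_Y=0$ is then superconformal, order by order [10].

Let $J_u$ and $O_v$ be the renormalised operators which multiply $m^2=u$ and $v$ in Eq. (1.1). They are the lowest components of a real and a chiral superfield respectively. The forms $\tau$ and $\chi$ are the coefficients of $|x|^{-4}$ and $|x|^{-6}$ in $\langle J_u(x)J_{u'}(0)\rangle$ and $\langle O_v^\dagger(x)O_{v'}(0)\rangle$ at $|x|=1/\Lambda$, where $\Lambda$ is the renormalisation scale. We use the following known results.

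(a) A real scalar superconformal primary $J$ has dimension two if and only if it is a conserved current multiplet, $\bar D^2J=0$ [9,19]. Indeed the norm of $\bar D^2J$ is proportional to $\Delta(\Delta-2)$, where $\Delta$ is the dimension. In perturbation theory a vanishing norm implies a vanishing operator, because the free two-point functions are positive. By the Konishi anomaly [20], $J_u$ is conserved precisely when $u\in{\cal H}$, and it is then the Noether multiplet for $u$.

(b) If $O_v$ is a chiral primary of dimension three and $q\in{\cal H}$, then at separated points

$$\langle J_q(x)O_v(y)O_v^\dagger(z)\rangle=\frac{c\,\chi(v,q\cdot v)}{|x-y|^2|x-z|^2|y-z|^4},\tag{A.1}$$

where $c\ne0$ is a universal constant fixed by the Ward identity (Eq. (2.8) of Ref. [9]).

(c) At a fixed point the chiral superfields have $R$-charge $\frac23(1+\gamma)$, and every non-anomalous flavour generator $q$ obeys $9\,{\rm Tr}R^2q={\rm Tr}\,q$, with traces over the fermions [21]. Equivalently,

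$${\rm tr}[q\,\gamma(1-\gamma)]=0.\tag{A.2}$$

We first prove (i). The $J_u$ are primaries, since there are no gauge-invariant operators of lower dimension other than the identity. By Eq. (2.7) their dimension matrix is $2+L$. Conformal invariance of their two-point function requires $\tau(Lu,u')=\tau(u,Lu')$. By (a), $Lu=0$ if and only if $u\in{\cal H}$.

For (ii) we adapt the argument of Ref. [9] to the soft terms. If $Av=0$ then $v$ does not run, so $O_v$ has dimension exactly three and Eq. (A.1) applies.

Introduce position-dependent soft parameters $f(y)v$ and $m^2(y)$, both vanishing near $x$. On dimensional grounds no derivatives of these can appear in the $\beta$-functions. So $f(y)v$ does not run, and $\beta_{m^2}(y)=Lm^2(y)+|f(y)|^2\Sigma(v)$. In Euclidean space, the terms in $\langle J_q(x)\rangle$ of order $ff^*$ and $m^2$ are

$$\int\! d^4y\,d^4z\,f(y)f^*(z)\,\langle J_q(x)O_v(y)O_v^\dagger(z)\rangle-\int\! d^4y\,\langle J_q(x)J_{m^2(y)}(y)\rangle.\tag{A.3}$$

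This sum is independent of $\Lambda$, because $J_q$ has no anomalous dimension and $x$ is away from the sources.

The first term depends on $\Lambda$ only through the subtraction at $y=z$, for which

$$\Lambda\frac\partial{\partial\Lambda}\frac1{|y-z|^4}=2\pi^2\delta^4(y-z).\tag{A.4}$$

In the second term, (i) gives $\tau(q,Lu)=0$ for all $u$. The correlator is therefore exactly proportional to $\tau(q,m^2(y))/|x-y|^4$, and its $\Lambda$-dependence comes only from $|f|^2\Sigma(v)$.

The derivatives of both terms are thus multiples of $\int d^4y\,|f(y)|^2/|x-y|^4$. Equating them, we find that $\tau(q,\Sigma(v))$ is a universal non-zero multiple of $\chi(v,q\cdot v)$. At lowest order $\tau(q,\Sigma(v))=\frac\epsilon3\langle h,q\cdot h\rangle$, so by Eq. (2.4) the multiple is 2.

## Appendix B

Here we prove (iii), using only (c) and the consequences of (i) in Eq. (2.8).

Since $\ker B={\cal H}_{\mathbb C}$, the map $A$ takes ${\cal N}$ into ${\cal H}_{\mathbb C}$. Its image is an ideal, because $A$ commutes with ${\cal H}$. The Lie algebra ${\cal H}_{\mathbb C}$ is closed under Hermitian conjugation and hence reductive.

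Let ${\cal T}$ be a maximal commuting subspace of ${\cal H}$, so that ${\cal T}_{\mathbb C}$ is a Cartan subalgebra. Every non-zero ideal contains a non-zero element of ${\cal T}_{\mathbb C}$. As ${\cal T}$ acts semisimply, any such element of $A{\cal N}$ is the image of a vector annihilated by ${\cal T}$. It therefore suffices to show that $Av=0$ when $v\in{\cal N}$ and ${\cal T}\cdot v=0$. In this case $Av\in{\cal T}_{\mathbb C}$.

Given $v'=(M_I',h')$, consider the *supersymmetric* theory with displaced couplings

$$g_I^2(1+M_I'+M_I'^*),\qquad Y-h'.\tag{B.1}$$

Choose $v'=\epsilon^pv+Bu$, where $p$ is a large integer and $u\in L{\cal F}$ commutes with ${\cal T}$. The anomalous dimension of the displaced theory is

$$\gamma=\epsilon^p\big[Av+(Av)^\dagger\big]+Lu+O(v'^2).\tag{B.2}$$

The displaced Yukawa couplings are annihilated by ${\cal T}$, so $\gamma$ commutes with ${\cal T}$. By Eq. (2.8), it is the sum of a part in ${\cal T}$ and a part in $L{\cal F}$ which commutes with ${\cal T}$.

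The Taylor coefficients of $\gamma$ about the finite point are power series in $\epsilon$. The vector $v$, the map $L^{-1}$ and the projections in Eq. (2.8) have poles of at most finite order. For large $p$ we can therefore remove the part in $L{\cal F}$ by solving iteratively for $u$. The result is $u=O(\epsilon^{2p-k})$, with $k$ independent of $p$.

Now $\gamma\in{\cal T}$, so it annihilates the displaced Yukawa couplings and obeys ${\rm tr}[\gamma C_I]=0$. The displaced theory thus has $\beta_Y=\beta_{g_I}=0$, and $\gamma$ is one of its non-anomalous flavour generators. Putting $q=\gamma$ in Eq. (A.2) gives ${\rm tr}[\gamma^2(1-\gamma)]=0$. Since $\gamma$ is Hermitian and $O(\epsilon)$, it follows that $\gamma=0$.

The ${\cal T}$-part of Eq. (B.2) then gives $Av+(Av)^\dagger=O(\epsilon^{p-k'})$, with $k'$ independent of $p$. As $p$ is arbitrarily large, $Av+(Av)^\dagger=0$. Repeating the argument with $iv$ in place of $v$, we conclude that $Av=0$.

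## References

[1] L. Randall and R. Sundrum, Nucl. Phys. B557 (1999) 79; G.F. Giudice, M.A. Luty, H. Murayama and R. Rattazzi, JHEP 12 (1998) 027.

[2] S. Heinemeyer, M. Mondragón, N. Tracas and G. Zoupanos, Phys. Rept. 814 (2019) 1; M. Mondragón and L.E. Reyes Rodríguez, arXiv:2605.04378.

[3] I. Jack and D.R.T. Jones, Phys. Lett. B465 (1999) 148, hep-ph/9907255.

[4] D.I. Kazakov, Phys. Lett. B421 (1998) 211, hep-ph/9709465; hep-ph/0208200.

[5] I. Jack, D.R.T. Jones and A. Pickering, Phys. Lett. B426 (1998) 73.

[6] T. Kobayashi, J. Kubo and G. Zoupanos, Phys. Lett. B427 (1998) 291, hep-ph/9802267.

[7] D.R.T. Jones, L. Mezincescu and Y.-P. Yao, Phys. Lett. B148 (1984) 317.

[8] S.P. Martin and J.D. Wells, hep-ph/0011382; T. Kobayashi and H. Terao, hep-ph/0103028; A.E. Nelson and M.J. Strassler, hep-ph/0104051.

[9] D. Green, Z. Komargodski, N. Seiberg, Y. Tachikawa and B. Wecht, JHEP 06 (2010) 106, arXiv:1005.3546.

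[10] R.G. Leigh and M.J. Strassler, Nucl. Phys. B447 (1995) 95.

[11] V. Novikov, M. Shifman, A. Vainshtein and V. Zakharov, Nucl. Phys. B229 (1983) 381; Phys. Lett. B166 (1986) 329; D. Korneev, D. Plotnikov, K. Stepanyantz and N. Tereshina, arXiv:2108.05026.

[12] Y. Yamada, Phys. Rev. D50 (1994) 3537; I. Jack and D.R.T. Jones, Phys. Lett. B415 (1997) 383; L.V. Avdeev, D.I. Kazakov and I.N. Kondrashuk, Nucl. Phys. B510 (1998) 289.

[13] I. Jack, D.R.T. Jones and A. Pickering, Phys. Lett. B432 (1998) 114; N. Arkani-Hamed, G.F. Giudice, M.A. Luty and R. Rattazzi, Phys. Rev. D58 (1998) 115005.

[14] I. Jack, D.R.T. Jones and C.G. North, Phys. Lett. B386 (1996) 138; Nucl. Phys. B486 (1997) 479.

[15] P. West, Phys. Lett. B137 (1984) 371; D.R.T. Jones and L. Mezincescu, Phys. Lett. B138 (1984) 293; I. Jack and D.R.T. Jones, Phys. Lett. B333 (1994) 372.

[16] T. Kobayashi, J. Kubo, M. Mondragón and G. Zoupanos, Nucl. Phys. B511 (1998) 45, hep-ph/9707425.

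[17] E. Ma, M. Mondragón and G. Zoupanos, hep-ph/0407236.

[18] S. Kachru and E. Silverstein, Phys. Rev. Lett. 80 (1998) 4855.

[19] V.K. Dobrev and V.B. Petkova, Phys. Lett. B162 (1985) 127.

[20] K. Konishi, Phys. Lett. B135 (1984) 439.

[21] K. Intriligator and B. Wecht, Nucl. Phys. B667 (2003) 183, hep-th/0304128.
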